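\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\Pz}{\mathrm{P}_0}
\newcommand{\Po}{\mathrm{P}_1}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Boltzmann equation with hard potentials]{A short proof of the space-time
structure of solutions for the Boltzmann equation with hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the pointwise estimate of Lin, Wang and Wu \cite{LWW}
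for small localized perturbations of a Maxwellian in $\R^3$, for cutoff hard
potentials and Maxwellian molecules. The proof lowers the required extra
velocity weight from $42-34\gamma$ to $4(1-\gamma)$, and removes a factor
$(1+t)^{1/2}$ from the bound outside the sound cone.

We work with weights that vary slowly along a mean free path. For such weights,
an $L^2$--$L^\infty$ argument reduces pointwise bounds to local $L^2$ bounds at
bounded velocities, where a loss of velocity weight is harmless. No mixture
lemma or weighted energy estimate is needed, and the nonlinear wave interactions
follow from one computation with the Poisson kernel.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
This paper concerns the Boltzmann equation
\[
\partial_tF+\xi\cdot\nabla_xF=Q(F,F),\qquad (t,x,\xi)\in[0,\infty)\times\R^3\times\R^3,
\]
with
\[
Q(F,G)=\frac12\int_{\R^3\times S^2}|\xi-\xi_*|^\gamma b(\vartheta)
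\bigl(F_*'G'+G_*'F'-F_*G-G_*F\bigr)\,d\xi_*\,d\Omega .
\]
Stars and primes indicate evaluation at $\xi_*$,
$\xi'=\xi-[(\xi-\xi_*)\cdot\Omega]\Omega$ and $\xi_*'=\xi+\xi_*-\xi'$, and
$\cos\vartheta=|(\xi-\xi_*)\cdot\Omega|/|\xi-\xi_*|$. We assume
$0\le\gamma<1$ and Grad's cutoff condition $0<b(\vartheta)\le C|\cos\vartheta|$.

Let $\M=(2\pi)^{-3/2}e^{-|\xi|^2/2}$. In terms of $F=\M+\sqrt{\M}f$, the Cauchy
problem near $\M$ reads
\begin{equation}\label{eq:B}
\partial_tf+\xi\cdot\nabla_xf=Lf+\Gamma(f,f),\qquad f|_{t=0}=\eps f_0,
\end{equation}
where $\Gamma(f,g)=\M^{-1/2}Q(\sqrt{\M}f,\sqrt{\M}g)$ and $Lf=2\Gamma(\sqrt{\M},f)$.
The functions
\[
\chi_0=\sqrt{\M},\qquad \chi_j=\xi_j\sqrt{\M}\quad(j=1,2,3),\qquad
\chi_4=6^{-1/2}(|\xi|^2-3)\sqrt{\M}
\]
form an orthonormal basis of $\Ker L\subset L^2_\xi$. We write $\Pz$ for the
orthogonal projection onto $\Ker L$, and $\Po=1-\Pz$.

\subsection{Notations}
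Let $\jp{\xi}=(1+|\xi|^2)^{1/2}$ and
$|g|_{L^q_{\xi,\beta}}=|\jp{\xi}^\beta g|_{L^q_\xi}$. The symbol
$\|\cdot\|_\infty$ is the essential supremum over all variables,
$L^2=L^2_{x,\xi}$, and $\|\cdot\|$ is the operator norm on $L^2_\xi$. The local
$L^2$ norm of $h(x,\xi)$ is
\[
[h](x)=\Bigl(\int_{|y-x|<1}|h(y,\cdot)|_{L^2_\xi}^2\,dy\Bigr)^{1/2}.
\]
Convolution in $x$ is denoted by $*$, and
$(F*_{x,t}G)(t)=\int_0^tF(t-s)*G(s)\,ds$. The constants $c,C>0$, and those
implicit in $\lesssim$ and $\approx$, never depend on $t,x,\xi,\eps$ or the
frequency $\eta$.

Throughout, $\tau=1+t$, and $\cc=\sqrt{5/3}$ is the sound speed. As in
\cite{LWW}, put $B_m(z,t)=(1+z^2/\tau)^{-m}$ and
\[
\Phi_m=\mathbf 1_{\{|x|\le\cc t\}}\tau^{-3/2}B_{3/2}(|x|,t)
+\tau^{-3/2}B_m(|x|,t)+\tau^{-2}B_m(|x|-\cc t,t).
\]
The three terms are the Riesz, diffusion and Huygens waves. We express all wave
profiles through
\[
\rho_0=\sqrt{\tau+|x|^2},\qquad \rho_1=\sqrt{\tau+(|x|-\cc t)^2},\qquad
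\rho_2=\sqrt{\tau+(|x|-\cc t)_+^2}.
\]
These functions are at least $\sqrt\tau$, Lipschitz in $(t,x)$, and
$1$-Lipschitz in $x$.

\subsection{Review of previous works and main difficulties}
Global solutions of \eqref{eq:B} were constructed by Ukai \cite{U} and Nishida
and Imai \cite{NI}, using the spectral theory of Ellis and Pinsky \cite{EP}. The
pointwise theory is due to Liu and Yu \cite{LY04,LY06}. For hard spheres they
removed the singular part of the Green's function by a Picard iteration, and
showed by their Mixture Lemma that the rest is regular. Sharp bounds for the
nonlinear waves of the hard sphere gas in $\R^3$ were obtained in \cite{LWWhs}.
Linear results for hard potentials are in \cite{LLY,LWW18,LWW20}, and nonlinear
decay far outside the sound cone is in \cite{LLWW}.

The difficulty for $\gamma<1$ is that a particle of velocity $\xi$ travels a
distance of order
\[
\Lambda(\xi)=\jp{\xi}^{1-\gamma}
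\]
between collisions, and this is unbounded. Spatial decay of order $p$ therefore
costs $p(1-\gamma)$ powers of $\jp{\xi}$. In a nonlinear iteration with separate
weights in $x$ and $\xi$, this cost is paid at every step.

Lin, Wang and Wu \cite{LWW} overcame the difficulty as follows. From derivative
estimates for the kernel of $L$ they prove an Enhanced Mixture Lemma. They use it
to split the solution into a particle part and a fluid part, and recover the lost
weight by interpolating with the nonlinear decay theorem of \cite{LLWW}. Two
weighted energy estimates treat the exterior region. The bounds on the fluid
waves and on their interactions are adapted from \cite{WW} and \cite{LWWhs}. We
know of no other proof. The recent one-dimensional work \cite{CWW} rests on the
same splitting.

\subsection{Key ingredients and ideas}

\subsubsection{Weights adapted to the mean free path}
If $\rho(t,x)\ge0$ is Lipschitz, then $\rho+\Lambda$ changes only by a bounded
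factor along a mean free path. For weights $W$ built from such functions, we show
that a solution $h$ of the linearized equation satisfies
\[
\|Wh\|_\infty\lesssim \text{data}+\sup_{t,x}W(t,x,0)\,[\M h(t)](x),
\]
with the data measured in the same weight. The proof is the double Duhamel
iteration of Vidav \cite{V} and Guo \cite{G}. Weights that compare a distance
with $\Lambda$ go back to Chen, Liu and Yang \cite{CLY}, and appear in the
exterior energy estimates of \cite{LWW18,LLWW,LWW}. Here we apply that idea to
the wave profiles themselves.

\subsubsection{Placing the loss of weight on the output}
It remains to estimate $\M h$ in local $L^2$, which needs no regularity in $x$.
Spatial decay amounts to smoothness in $\eta$ of $e^{t(L-i\xi\cdot\eta)}$. Each
derivative costs a power of $\jp{\xi}$, and the factor $\M$ absorbs all of them.
The non-fluid part is then handled by Plancherel's theorem. The fluid part is
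governed by a $5\times5$ matrix. As in \cite{LY06,WW} we use its rotational
symmetry, here to reduce to one-dimensional Fourier integrals.

\subsubsection{Wave interactions through the Poisson kernel}
Every profile in the nonlinear term is bounded by spherical means of the Poisson
kernel of $\R^3$. The convolution of two Poisson kernels is explicit, and so is
that of two spherical measures (see John \cite{J}). All the interactions thus
reduce to one integral in one variable. The profile that bounds them was
identified in \cite{LWWhs}.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $0\le\gamma<1$, $\beta>3/2+\gamma$, $\theta_0\ge4(1-\gamma)$ and $\delta>0$.
Suppose that $f_0(x,\xi)=0$ for $|x|\ge1$ and
$\|\jp{\xi}^{\beta+\theta_0}f_0\|_\infty<\infty$. If $\eps>0$ is small enough,
then \eqref{eq:B} has a global mild solution $f$, unique among those with small
supremum norm, and for every $m>0$
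\begin{align*}
|f|_{L^\infty_{\xi,\beta}}&\lesssim
\eps\Bigl[\Phi_m+(1+t+|x|)^{-\frac{\theta_0}{1-\gamma}}\Bigr]\\
&\quad+\eps^2\mathbf 1_{\{|x|\le(\cc+\delta)t\}}
\Bigl[(1+t)^{-2}B_{3/2}(|x|,t)+(1+t)^{-5/2}B_1(|x|-\cc t,t)\Bigr].
\end{align*}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{LWW}, which assumes
$\theta_0\ge42-34\gamma$ and has an additional factor $(1+t)^{1/2}$ in the second
term. We do not claim that $4(1-\gamma)$ is optimal.
\end{remark}

\begin{remark}
The only facts about the Boltzmann equation that we quote are Grad's estimates
(Lemma \ref{lem:Grad}) and the classical $L^2_\xi$ decay of each Fourier mode
(Proposition \ref{prop:decay}). Neither says anything about localization in $x$.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:pre} contains the quoted facts and two elementary lemmas.
Section \ref{sec:lin} proves a weighted pointwise estimate for the linearized
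equation. Section \ref{sec:non} deduces Theorem \ref{thm:main}, using a
convolution estimate that is proved in Section \ref{sec:conv}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic properties of $L$ and $\Gamma$}
For the following, see Grad \cite{Gr}, and also \cite[Chapter 3]{Gl} and
\cite[Proposition 5.3]{C}.

\begin{lemma}\label{lem:Grad}
The operator $L=-\nu(\xi)+K$ is self-adjoint on $L^2_\xi$ and commutes with the
action $(Og)(\xi)=g(O^{-1}\xi)$ of $O(3)$. There are $\nu_0,\nu_1>0$ and
$0<\kappa<\min\{1,\nu_0\}$ such that
\[
\nu_0\jp{\xi}^\gamma\le\nu(\xi)\le\nu_1\jp{\xi}^\gamma,\qquad
\langle Lg,g\rangle_{L^2_\xi}\le-\kappa|\Po g|_{L^2_\xi}^2 .
\]
The operator $K$ has an integral kernel $\mathsf k$, and for some $c_0>0$ the
function
\[
H(\xi,\xi_*)=\frac1{|\xi-\xi_*|}\exp\Bigl(-c_0|\xi-\xi_*|^2
-c_0\frac{(|\xi|^2-|\xi_*|^2)^2}{|\xi-\xi_*|^2}\Bigr)
\]
satisfies, for every $n\ge0$,
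\begin{equation}\label{eq:H}
\jp{\xi-\xi_*}^n|\mathsf k(\xi,\xi_*)|\le C_nH(\xi,\xi_*),\qquad
\int H(\xi,\xi_*)\,d\xi_*\lesssim\jp{\xi}^{-1}.
\end{equation}
Finally, $\Pz\Gamma(g_1,g_2)=0$ for bounded $g_1,g_2$.
\end{lemma}

By \eqref{eq:H},
$\jp{\xi}^{-n}|\mathsf k|\jp{\xi_*}^{n+1}\lesssim\min\{\jp{\xi},\jp{\xi_*}\}H$.
Schur's test then shows that
\begin{equation}\label{eq:Kgain}
K:L^2_{\xi,-n-1}\to L^2_{\xi,-n}\quad\text{is bounded for all } n\ge0 .
\end{equation}
The next lemma is a form of the standard bilinear estimate; compare
\cite[Lemma 5]{G}.

\begin{lemma}\label{lem:Gamma}
Let $V(\xi)>0$ be a nondecreasing function of $|\xi|$ with
$V(\sqrt2\,\xi)\le C_0V(\xi)$. If $|g_1|,|g_2|\le1/V$, then
$|\Gamma(g_1,g_2)|\le CC_0\,\nu/(V(0)V)$, with $C$ independent of $V$.
\end{lemma}

\begin{proof}
Since $\M'\M_*'=\M\M_*$, the function $\Gamma(g_1,g_2)$ is an integral against
$|\xi-\xi_*|^\gamma b(\vartheta)\sqrt{\M_*}\,d\xi_*d\Omega$, a measure of mass
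$O(\nu(\xi))$. The integrand consists of four products, each at most
$1/(V'V_*')$ or $1/(VV_*)$. By conservation of energy,
$\max\{|\xi'|,|\xi_*'|\}\ge|\xi|/\sqrt2$. So each product is at most
$C_0/(V(0)V(\xi))$.
\end{proof}

\subsection{Review of the linearized Boltzmann equation}
Let $\G^t$ be the contraction semigroup on $L^2$ generated by
$L-\xi\cdot\nabla_x$. It is the Fourier multiplier with symbol $e^{tL_\eta}$,
where $L_\eta=L-i\xi\cdot\eta$. For $h_0\in L^2$ and
$g\in L^\infty_{\rm loc}([0,\infty);L^2)$, let
\begin{equation}\label{eq:h}
h(t)=\G^th_0+\int_0^t\G^{t-s}g(s)\,ds .
\end{equation}
Since $K$ is bounded, $h$ solves
\begin{equation}\label{eq:mild}
h(t,x,\xi)=e^{-\nu(\xi)t}h_0(x-t\xi,\xi)
+\int_0^te^{-\nu(\xi)s}(Kh+g)(t-s,x-s\xi,\xi)\,ds,
\end{equation}
and it is the $L^2$ limit of the Picard iterates of this equation. A mild
solution of \eqref{eq:B} is a bounded solution $h=f$ of \eqref{eq:mild} with
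$h_0=\eps f_0$ and $g=\Gamma(f,f)$.

The following estimate goes back to \cite{EP,U,NI}. For proofs by the energy
method, see \cite{K} and \cite[Section 4]{D}.

\begin{proposition}\label{prop:decay}
For all $t\ge0$ and $\eta\in\R^3$,
$\|e^{tL_\eta}\|\le C\exp\bigl(-ct|\eta|^2/(1+|\eta|^2)\bigr)$.
\end{proposition}

\subsection{Derivative estimates in the frequency}

\begin{lemma}\label{lem:smooth}
Let $a\in\{0,1\}$ and $E_\eta(t)=e^{t(L_\eta-a\Pz)}$. Let $T$ be either $\Pz$ or
multiplication by $\M$. Then $TE_\eta(t)$ is a $C^\infty$ function of $\eta$ in
operator norm, and
\[
\|\partial_\eta^\alpha TE_\eta(t)\|\le C_\alpha t^{|\alpha|}e^{-a\kappa t}.
\]
\end{lemma}

\begin{proof}
We claim that $E_\eta(t)$ has norm at most $C_ne^{-a\kappa t}$ on $L^2_{\xi,-n}$
for $n=0,1,2,\dots$. For $n=0$ this is the coercivity in Lemma \ref{lem:Grad}.
The step from $n$ to $n+1$ follows from \eqref{eq:Kgain}, $\kappa<\nu_0$ and
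\[
E_\eta(t)=e^{-(\nu+i\xi\cdot\eta)t}
+\int_0^tE_\eta(t-s)(K-a\Pz)e^{-(\nu+i\xi\cdot\eta)s}\,ds .
\]
Next,
$E_{\eta'}(t)-E_\eta(t)=-i\int_0^tE_{\eta'}(t-s)\,\xi\cdot(\eta'-\eta)E_\eta(s)\,ds$.
So $E_\eta(t)$ is Lipschitz in $\eta$ as an operator from $L^2_{\xi,-n}$ to
$L^2_{\xi,-n-1}$, and therefore $C^1$ as an operator to $L^2_{\xi,-n-2}$, with
\[
\partial_{\eta_j}E_\eta(t)=-i\int_0^tE_\eta(t-s)\,\xi_j\,E_\eta(s)\,ds .
\]
We differentiate this formula repeatedly. Each derivative adds one time integral
and costs finitely many powers of $\jp{\xi}$. The lemma follows because $T$ is
bounded from every $L^2_{\xi,-n}$ to $L^2_\xi$.
\end{proof}

\section{Linearized Problem}\label{sec:lin}

\subsection{Temperate weights and reduction to a local $L^2$ estimate}
We call a function $W(t,x,\xi)>0$ \emph{temperate} if, for some $C,n$ and all
pairs of points,
\begin{equation}\label{eq:temp}
W(t,x,\xi)\le C\Bigl(1+|t-t'|+\frac{|x-x'|}{\Lambda(\xi_*)}+|\xi-\xi_*|\Bigr)^n
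W(t',x',\xi_*).
\end{equation}
Since $\Lambda\ge1$ is $1$-Lipschitz,
$\Lambda(\xi_*)\le(1+|\xi-\xi_*|)\Lambda(\xi)$. Exchanging the two points thus
shows that $1/W$ is temperate as well. Hence the class is closed under sums,
products, real powers and $\approx$. It contains $\tau$ and $\jp{\xi}$. It also
contains $\rho+\Lambda$ for every Lipschitz $\rho(t,x)\ge0$, because
\[
\rho(t,x)+\Lambda(\xi)\le\rho(t',x')+\Lambda(\xi_*)
+C\bigl(|t-t'|+|x-x'|+|\xi-\xi_*|\bigr).
\]

\begin{lemma}\label{lem:local}
Let $W$ be temperate and let $h$ be given by \eqref{eq:h}. Then
\[
\|Wh\|_\infty\lesssim\|W|_{t=0}\,h_0\|_\infty+\|\nu^{-1}Wg\|_\infty
+\sup_{t,x}W(t,x,0)\,[\M h(t)](x).
\]
\end{lemma}

\begin{proof}
Let $D$ be the sum of the first two terms on the right and $D'$ the third. We may
assume that both are finite. Since $s+s|\xi|/\Lambda(\xi)\lesssim\nu(\xi)s$,
\eqref{eq:temp} gives
\[
e^{-\nu(\xi)s/2}W(t,x,\xi)\lesssim W(t-s,x-s\xi,\xi)
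\lesssim\jp{\xi-\xi_*}^nW(t-s,x-s\xi,\xi_*).
\]
Put $u=W|h|$, extended by zero to $t<0$. By \eqref{eq:mild}, \eqref{eq:H} and
$\int_0^\infty\nu e^{-\nu s/2}ds=2$,
\begin{equation}\label{eq:u}
u\le C(D+\T u),\qquad
\T u(t,x,\xi)=\int_0^\infty\!\!\int e^{-\nu_0s/2}H(\xi,\xi_*)\,
u(t-s,x-s\xi,\xi_*)\,d\xi_*\,ds .
\end{equation}
The same inequality links consecutive Picard iterates of \eqref{eq:mild}. By
induction they are all bounded by $CDe^{Ct}/W$. Therefore
$U=\sup_{t\le t_1}\|u(t)\|_\infty$ is finite for each $t_1$.

For $R\ge1$, let $\T_R$ be obtained from $\T$ by restricting the integrand to
\[
R^{-1}\le s\le R,\qquad |\xi|\le R,\qquad R^{-1}\le|\xi-\xi_*|\le R .
\]
By \eqref{eq:H} and the form of $H$, the operators $\T$ and $\T_R$ have norm
$O(1)$ on $L^\infty$, and $\T-\T_R$ has norm $O(1/R)$. Using \eqref{eq:u} twice,
we get for $t\le t_1$
\begin{equation}\label{eq:u2}
u\le C\bigl(D+U/R+\T_R^2u\bigr),
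\end{equation}
with $C$ independent of $R$ and $t_1$. The kernel of $\T_R$ is bounded, so
\[
\T_R^2u\le C_R\int_{1/R}^R\int_{1/R}^R\int_{|\xi_*|\le R}\int_{|v|\le2R}
u(t-s-s',x-s\xi-s'\xi_*,v)\,dv\,d\xi_*\,ds'\,ds .
\]
Change variables from $\xi_*$ to $y=x-s\xi-s'\xi_*$. Then $d\xi_*\le R^3dy$, and
$y$ lies in a ball of radius $R^2$, which we cover by $C_R$ unit balls. If
$|y-x'|<1$ and $|v|\le2R$, then $W(t',y,v)\le C_RW(t',x',0)\M(v)$. The
Cauchy--Schwarz inequality now gives $\T_R^2u\le C_RD'$. Fix $R$ so large that
the term $CU/R$ in \eqref{eq:u2} can be absorbed, and let $t_1\to\infty$.
\end{proof}

\subsection{Estimate of the fluid part}
We first separate the five fluid modes, by a finite-rank reduction of the kind
used in \cite{EP,U}.

\begin{lemma}\label{lem:proj}
There is $r_0>0$ with the following property. For $|\eta|<r_0$ there are a
projection $\Pi(\eta)$ on $L^2_\xi$, a map $J(\eta):\Ker L\to L^2_\xi$ and a map
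$A(\eta):\Ker L\to\Ker L$, all $C^\infty$ in operator norm, such that
$\Pi(0)=\Pz$ and
\begin{gather}
e^{tL_\eta}\Pi=Je^{tA}\Pz\Pi,\qquad \|e^{tL_\eta}(1-\Pi)\|\lesssim e^{-ct},
\qquad \|e^{tA}\|\lesssim e^{-c|\eta|^2t},\label{eq:split}\\
A(\eta)=-i\Pz(\xi\cdot\eta)\Pz+O(|\eta|^2),\qquad
A(O\eta)=OA(\eta)O^{-1}\quad(O\in O(3)).\label{eq:A}
\end{gather}
\end{lemma}

\begin{proof}
For $\operatorname{Re}\lambda>-\kappa$ let
$Z=(\lambda-L_\eta+\Pz)^{-1}=\int_0^\infty e^{-\lambda t}e^{t(L_\eta-\Pz)}dt$.
By Lemma \ref{lem:smooth}, $\Pz Z$ is smooth in $(\lambda,\eta)$. So is $Z\Pz$,
because $Z(\lambda,\eta)^*=Z(\bar\lambda,-\eta)$. At $\eta=0$ we have
$\Pz Z\Pz=(1+\lambda)^{-1}\Pz$. Hence $1-\Pz Z\Pz$ is invertible for
$|\lambda|=\kappa/2$ and small $\eta$, and there
\[
(\lambda-L_\eta)^{-1}=Z+Z\Pz(1-\Pz Z\Pz)^{-1}\Pz Z .
\]
Let $\Pi=\frac1{2\pi i}\oint_{|\lambda|=\kappa/2}(\lambda-L_\eta)^{-1}d\lambda$.
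This is a projection that commutes with $e^{tL_\eta}$, and $\Pi(0)=\Pz$. The term
$Z$ is holomorphic in $\lambda$ and integrates to zero, so $\Pi$ is smooth.
Choose $r_0\le1$ so that $\|\Pi-\Pz\|\le1/2$ for $|\eta|<r_0$.

If $\Pi v=0$, then $|\Pz v|_{L^2_\xi}\le\frac12|v|_{L^2_\xi}$. Thus
$\operatorname{Re}\langle L_\eta v,v\rangle\le-\frac34\kappa|v|^2_{L^2_\xi}$ on
the invariant subspace $\Ker\Pi$, which gives the exponential decay.

The map $\Pz$ is a bijection from the range of $\Pi$ onto $\Ker L$, with smooth
inverse $J=\Pi(\Pz\Pi|_{\Ker L})^{-1}$. Put
$A=\Pz L_\eta J=-i\Pz(\xi\cdot\eta)J$, which is smooth because the operators
$\Pz\xi_j$ are bounded. Then $e^{tA}=\Pz e^{tL_\eta}J$, and Proposition
\ref{prop:decay} completes \eqref{eq:split}. Finally, \eqref{eq:A} holds because
$J(0)$ is the inclusion and $L_{O\eta}=OL_\eta O^{-1}$.
\end{proof}

Fix an even function $\zeta\in C_c^\infty(-r_0,r_0)$ equal to $1$ near $0$. For
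$l\in\{0,1\}$ and $m>0$ define
\begin{align*}
\Theta_{l,m}&=\rho_0^{-3-l}B_m\bigl((|x|-\cc t)_+,t\bigr)
+\tau^{-2-l/2}B_m(|x|-\cc t,t)\\
&=\tau^m\rho_0^{-3-l}\rho_2^{-2m}+\tau^{m-2-l/2}\rho_1^{-2m}.
\end{align*}
We have $\rho_0^{-3}=\tau^{-3/2}B_{3/2}(|x|,t)$, and $\rho_0\gtrsim\tau$ for
$|x|>\cc t$. Also $\rho_j(t,x)\le(1+|y|)\rho_j(t,x-y)$. Consequently
\begin{equation}\label{eq:Theta}
\Theta_{0,m}\lesssim\Phi_m,\qquad
\Theta_{l,m}(t,x-y)\le(1+|y|)^{2m+4}\Theta_{l,m}(t,x).
\end{equation}

\begin{lemma}\label{lem:fluid}
Let $m>0$, and let $\alpha'$ be a multi-index of length $l\in\{0,1\}$. Then
\[
\Bigl\|\int_{\R^3}e^{ix\cdot\eta}\zeta(|\eta|)\,\eta^{\alpha'}e^{tA(\eta)}\,d\eta\Bigr\|
\lesssim\Theta_{l,m}(t,x).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:split} the integral is $O(\tau^{-(3+l)/2})$, which suffices for
$|x|\le\sqrt\tau$. Assume from now on that $|x|\ge\sqrt\tau$.

\emph{Step 1: the form of the symbol.}
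For $-r_0<r<r_0$, the matrix $A(re_1)$ commutes with the orthogonal maps that fix
$e_1$. So it is a scalar on $\operatorname{span}(\chi_2,\chi_3)$, which is
$O(r^2)$ by \eqref{eq:A}, and it preserves
$\operatorname{span}(\chi_0,\chi_1,\chi_4)$. On the latter space $A(re_1)/r$ is
smooth in $r$, and its value at $r=0$ is
\[
-i\begin{pmatrix}0&1&0\\1&0&\sqrt{2/3}\\0&\sqrt{2/3}&0\end{pmatrix}.
\]
The eigenvalues $0,\pm i\cc$ of this matrix are simple. We may therefore assume
that $r_0$ was chosen so small that $A(re_1)$ is smoothly diagonalizable. Every
fixed linear combination of entries of $e^{tA(re_1)}$ then has the form
\begin{equation}\label{eq:S}
S(t,r)=\sum_{j=1}^4b_j(r)e^{-ia_jrt+\mu_j(r)t},\qquad a_j\in\{0,\pm\cc\},
\end{equation}
with $b_j,\mu_j$ smooth and $\mu_j(r)=O(r^2)$. By \eqref{eq:split},
$\operatorname{Re}\mu_j(r)\le-cr^2$.

Now rotate $e_1$ to $\omega\in S^2$. With respect to
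$\operatorname{span}(\chi_0,\chi_4)\oplus\operatorname{span}(\chi_1,\chi_2,\chi_3)$,
\[
e^{tA(r\omega)}=\begin{pmatrix}S_1&S_2\,\omega^{\top}\\
\omega S_3&S_4I+S_5\,\omega\omega^{\top}\end{pmatrix}.
\]
Here $S_1$ is a $2\times2$ matrix, $S_2$ a column, $S_3$ a row and $S_4,S_5$ are
scalars, all with entries of the form \eqref{eq:S}. Replacing $(r,\omega)$ by
$(-r,-\omega)$ shows that $S_2,S_3$ are odd in $r$ and the others are even. Also
$S_5(t,0)=0$, since $A(0)=0$. It thus suffices to treat a symbol
$\omega^\alpha S(t,r)$ with $q=|\alpha|\le2$, where $S$ is as in \eqref{eq:S},
$r^{-q}S$ is even, and $r^{1-q}S$ is smooth. By the formula for the Fourier
transform of a radial function on $\R^3$, its contribution is a constant times
\begin{equation}\label{eq:radial}
\partial_x^{\alpha+\alpha'}\Bigl(\frac{u(|x|)}{|x|}\Bigr),\qquad
u(y)=\int_\R e^{iry}\zeta(r)r^{1-q}S(t,r)\,dr .
\end{equation}

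\emph{Step 2: one-dimensional bounds.}
The functions $s\mapsto(\zeta b_j)(s/\sqrt\tau)\,e^{t\mu_j(s/\sqrt\tau)}$, $t\ge0$,
form a bounded set in the Schwartz space. Indeed, on their support the exponent
has real part at most $C-cs^2$, its first derivative is $O(|s|)$, and its higher
derivatives are $O(1)$. If $k+1-q\ge0$, the substitution $r=s/\sqrt\tau$
therefore gives, for every $n$,
\begin{equation}\label{eq:uk}
|u^{(k)}(y)|\lesssim\tau^{-(k+2-q)/2}\bigl(B_n(y,t)+B_n(y-\cc t,t)\bigr),\qquad y\ge0 .
\end{equation}
The only other case is $(q,k)=(2,0)$, which produces the Riesz wave. Here
$u(y)\to0$ as $y\to\infty$ by the Riemann--Lebesgue lemma. Integrating
\eqref{eq:uk} with $k=1$ and $n=m+1$ over $(y,\infty)$ yields
\begin{equation}\label{eq:u0}
|u(y)|\lesssim B_m\bigl((y-\cc t)_+,t\bigr).
\end{equation}

\emph{Step 3: conclusion.}
Let $y=|x|\ge\sqrt\tau$, so that $y\approx\rho_0$. The derivative in
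\eqref{eq:radial} is at most $C\sum_{k\le q+l}y^{k-1-q-l}|u^{(k)}(y)|$. By
\eqref{eq:uk} and \eqref{eq:u0}, this is at most a constant times
\[
\rho_0^{-3-l}B_m\bigl((y-\cc t)_+,t\bigr)+\tau^{-(3+l)/2}B_{m+2}(y,t)
+y^{-1}\tau^{-1-l/2}B_{m+2}(y-\cc t,t).
\]
The second term is bounded by the first. The third is
$O(\tau^{-2-l/2}B_m(y-\cc t,t))$, because
$\tau\lesssim y+|y-\cc t|\le y\,(1+|y-\cc t|/\sqrt\tau)$.
\end{proof}

\subsection{Estimate of the full solution operator in local $L^2$}

\begin{proposition}\label{prop:Green}
For $m>0$ and $h_0\in L^2$,
\[
[\M\G^th_0]\lesssim\Theta_{0,m}(t)*[h_0],\qquad
[\M\G^t\Po h_0]\lesssim\Theta_{1,m}(t)*[h_0].
\]
\end{proposition}

\begin{proof}
Write $\zeta$ for $\zeta(|\eta|)$. By \eqref{eq:split},
\[
\M e^{tL_\eta}=(\zeta\M J)(\zeta e^{tA})(\zeta\Pz\Pi)+\mathcal R(t,\eta),\qquad
\mathcal R=\M e^{tL_\eta}(1-\zeta^3\Pi).
\]
In the first term the outer factors are smooth, compactly supported and
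independent of $t$, so their kernels decay rapidly in $x$. By Lemma
\ref{lem:fluid} and \eqref{eq:Theta}, the kernel of the product has operator norm
$O(\Theta_{0,m})$. Since $\Pz\Pi(0)\Po=0$, we can write
$\Pz\Pi\Po=\sum_j\eta_jY_j(\eta)$ with $Y_j$ smooth. After composition with $\Po$
the kernel is therefore $O(\Theta_{1,m})$. Minkowski's inequality gives both
estimates for this term.

For the remainder, write $1-\zeta^3\Pi=(1-\zeta^3)+\zeta^3(1-\Pi)$. Proposition
\ref{prop:decay} and \eqref{eq:split} give $\|\mathcal R\|\lesssim e^{-ct}$, and
Lemma \ref{lem:smooth} gives
$\|\partial_\eta^\alpha\mathcal R\|\lesssim\tau^{|\alpha|}$, uniformly in
$\eta\in\R^3$. Apply the Landau--Kolmogorov inequality
$\|\nabla^k\psi\|_\infty^2\lesssim\|\psi\|_\infty\|\nabla^{2k}\psi\|_\infty$ to
the matrix elements of $\mathcal R$. With a smaller $c$, we obtain
\[
\|\partial_\eta^\alpha\mathcal R(t,\eta)\|\le C_\alpha e^{-ct}\qquad\text{for all }\alpha .
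\]
Let $\mathcal R^t$ be the multiplier with this symbol, and let
$h_y=\mathbf 1_{\{|x-y|<1\}}h_0$. Plancherel's theorem, the Leibniz rule and
translation invariance give
\[
\|\jp{x-y}^n\mathcal R^th_y\|_{L^2}\le C_ne^{-ct}\|h_y\|_{L^2}=C_ne^{-ct}[h_0](y).
\]
Since $h_0=\frac3{4\pi}\int h_y\,dy$, it follows that
$[\mathcal R^th_0]\lesssim e^{-ct}\jp{x}^{-n}*[h_0]$. Take $n\ge2m+4$. Then
\eqref{eq:Theta} and $\Theta_{1,m}(t,0)\ge\tau^{-2}$ show that
$e^{-ct}\jp{x}^{-n}\lesssim\Theta_{1,m}\le\Theta_{0,m}$. As $[\Po h_0]\le[h_0]$,
both estimates follow.
\end{proof}

\subsection{Conclusion of the linearized problem}
Inserting Proposition \ref{prop:Green} into Lemma \ref{lem:local} gives the
estimate that we shall use.

\begin{theorem}\label{thm:lin}
Let $W$ be temperate, let $m>0$, and let $h$ be given by \eqref{eq:h} with
$\Pz g=0$. Then
\[
\|Wh\|_\infty\lesssim\|W|_{t=0}\,h_0\|_\infty+\|\nu^{-1}Wg\|_\infty
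+\bigl\|W|_{\xi=0}\bigl(\Theta_{0,m}*[h_0]+\Theta_{1,m}*_{x,t}[g]\bigr)\bigr\|_\infty .
\]
\end{theorem}

\section{Nonlinear Problem}\label{sec:non}

We now prove Theorem \ref{thm:main}. Constants may depend on $f_0$ and $\delta$.
Put $p=\theta_0/(1-\gamma)$, so that $p\ge4$ and $\Lambda^p=\jp{\xi}^{\theta_0}$.
Since $[f_0]\lesssim\mathbf 1_{\{|x|\le2\}}$, \eqref{eq:Theta} gives
\begin{equation}\label{eq:f0}
\Theta_{0,m}*[f_0]\lesssim\Theta_{0,m}\qquad\text{for every }m>0 .
\end{equation}

\subsection{The ansatz}
Define
\[
\Psi=\rho_0^{-3}+\rho_1^{-4},\qquad N=\tau^{-1/2}\rho_0^{-3}+\tau^{-3/2}\rho_1^{-2}.
\]
Thus $N$ is the second bracket in Theorem \ref{thm:main}. The following lemma is
proved in Section \ref{sec:conv}.

\begin{lemma}[Wave interactions]\label{lem:conv}
We have $\sup_t|\Theta_{1,2}(t)|_{L^1_x}<\infty$ and
$\Theta_{1,2}*_{x,t}\Psi^2\lesssim\min\{\Psi,N\}$.
\end{lemma}

We look for a solution with $|f|\lesssim\eps/W$, where
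\[
W=\jp{\xi}^\beta(w+\Lambda^p),\qquad w=\min\{\rho_0^3,\rho_1^4\}+d^p,\qquad
d=\bigl(|x|-(\cc+\delta/2)t\bigr)_+ .
\]
Because $p\ge4$ and $\rho_j\ge1$, the functions $\rho_0^{3/p}$ and $\rho_1^{4/p}$
are Lipschitz, and hence so is $w^{1/p}$. Therefore
$W\approx\jp{\xi}^\beta(w^{1/p}+\Lambda)^p$ is temperate. Note also that
$w\ge\tau^{3/2}$ and $1/w\le\Psi$.

\begin{lemma}\label{lem:w}
We have $\Theta_{0,p+2}+\Theta_{1,p+2}*_{x,t}w^{-2}\lesssim1/w$.
\end{lemma}

\begin{proof}
The left side is $O(\Psi)$, by $\Theta_{0,2}\le\Psi$ and Lemma \ref{lem:conv}. It
remains to show that its product with $d^p$ is bounded. Where $d>0$, the number
$z=|x|-\cc t$ satisfies $z\ge d$ and $\tau\lesssim1+z$, so that
$1+z^2/\tau\gtrsim1+d$. Hence
\[
(1+d)^p\Theta_{l,p+2}\lesssim\Theta_{l,2}
\]
everywhere, which settles the first term. For the second, we use
$d(t,x)\le d(t-s,x-y)+d(s,y)$ and $(1+d)^pw^{-2}\lesssim w^{-1}\le\tau^{-3/2}$ to get
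\[
(1+d)^p\bigl(\Theta_{1,p+2}*_{x,t}w^{-2}\bigr)
\lesssim\int_0^t|\Theta_{1,2}(t-s)|_{L^1_x}(1+s)^{-3/2}\,ds\lesssim1 .\qedhere
\]
\end{proof}

\subsection{Global solution and structure outside the sound cone}
On the support of $f_0$ we have $W|_{t=0}\lesssim\jp{\xi}^{\beta+\theta_0}$. Also
$W|_{\xi=0}\le2w$. So Theorem \ref{thm:lin} with $m=p+2$, \eqref{eq:f0} and Lemma
\ref{lem:w} give
\[
\|W\G^tf_0\|_\infty\lesssim1 .
\]
Next, suppose that $|f_1|,|f_2|\le1/W$ and let $g=\Gamma(f_1,f_2)$. Then
$\Pz g=0$, and Lemma \ref{lem:Gamma} with $V=W(t,x,\cdot)$ gives
\begin{equation}\label{eq:g}
|g|\lesssim\frac{\nu}{wW}\lesssim\jp{\xi}^{\gamma-\beta}w^{-2},\qquad
[g]\lesssim w^{-2}.
\end{equation}
The last bound uses $\beta-\gamma>3/2$ and $w(t,y)\approx w(t,x)$ for $|x-y|<1$.
In particular $g\in L^\infty_{\rm loc}([0,\infty);L^2)$. By Theorem \ref{thm:lin}
and Lemma \ref{lem:w}, the bilinear map
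\[
\mathcal B(f_1,f_2)(t)=\int_0^t\G^{t-s}\Gamma(f_1,f_2)(s)\,ds
\]
is thus bounded for the norm $\|W\cdot\|_\infty$. For small $\eps$, the
contraction principle yields a solution of
\begin{equation}\label{eq:fix}
f=\eps\G^tf_0+\mathcal B(f,f),\qquad \|Wf\|_\infty\lesssim\eps ,
\end{equation}
and $f$ is a mild solution of \eqref{eq:B}.

If $\bar f$ is another mild solution, then \eqref{eq:mild} and Lemma
\ref{lem:Gamma} with $V=1$ give, on $[0,t_1]$,
\[
\|f-\bar f\|_\infty\le C\bigl(t_1+\|f+\bar f\|_\infty\bigr)\|f-\bar f\|_\infty .
\]
Applying this on successive short intervals proves uniqueness among small
solutions.

Finally, $1+d\gtrsim1+t+|x|$ when $|x|>(\cc+\delta)t$. So \eqref{eq:fix} already
gives
\begin{equation}\label{eq:out}
|f|_{L^\infty_{\xi,\beta}}\lesssim\eps/w\lesssim\eps(1+t+|x|)^{-p}
\qquad\text{for }|x|>(\cc+\delta)t .
\end{equation}

\subsection{Structure inside the sound cone}
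We estimate the two terms of \eqref{eq:fix} by Theorem \ref{thm:lin} with two
other weights. Let $V(t,x)$ be a finite sum of monomials
$\tau^a\rho_0^{-n_0}\rho_1^{-n_1}\rho_2^{-n_2}$ with $n_j\ge0$. Let
$\widetilde V$ be obtained by replacing each $\rho_j$ by $\rho_j+\Lambda$, and put
$W_V=\jp{\xi}^\beta/\widetilde V$. This weight is temperate. Since
$\Lambda(0)=1\le\rho_j$, it satisfies
\[
W_V\ge\jp{\xi}^\beta/V,\qquad W_V|_{\xi=0}\lesssim1/V .
\]

For the linear term, take $V=\Theta_{0,m}+(\tau\rho_0)^{-p}$ with any $m>0$. On
the support of $f_0$,
\[
W_V|_{t=0}\le\jp{\xi}^\beta(\sqrt2+\Lambda)^p\lesssim\jp{\xi}^{\beta+\theta_0}.
\]
Theorem \ref{thm:lin} and \eqref{eq:f0} give $\|W_V\G^tf_0\|_\infty\lesssim1$.
With \eqref{eq:Theta}, this yields
\begin{equation}\label{eq:in1}
|\G^tf_0|_{L^\infty_{\xi,\beta}}\lesssim V\lesssim\Phi_m+(1+t+|x|)^{-p}.
\end{equation}

For the quadratic term, take $V=N$. Since $\tau\le\rho_1^2$ and $p\ge4$,
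\[
W_N\le\jp{\xi}^\beta\tau^{1/2}\min\{(\rho_0+\Lambda)^3,(\rho_1+\Lambda)^4\}
\lesssim\tau^{1/2}W\le wW .
\]
By \eqref{eq:g} and \eqref{eq:fix}, the source $g=\Gamma(f,f)$ therefore satisfies
$\|\nu^{-1}W_Ng\|_\infty\lesssim\eps^2$ and $[g]\lesssim\eps^2\Psi^2$. Theorem
\ref{thm:lin} with $m=2$ and Lemma \ref{lem:conv} give
\begin{equation}\label{eq:in2}
|\mathcal B(f,f)|_{L^\infty_{\xi,\beta}}\lesssim\eps^2N .
\end{equation}
Theorem \ref{thm:main} follows from \eqref{eq:in1} and \eqref{eq:in2} for
$|x|\le(\cc+\delta)t$, and from \eqref{eq:out} elsewhere. \qed

\section{The convolution estimate}\label{sec:conv}

Let $\mathcal P_a(x)=\pi^{-2}a\,(a^2+|x|^2)^{-2}$ be the Poisson kernel of $\R^3$.
Its Fourier transform is $e^{-a|\eta|}$, so it has mass one and
$\mathcal P_a*\mathcal P_{a'}=\mathcal P_{a+a'}$. Let $\sigma_r$ be the uniform
probability measure on the sphere $\{|y|=r\}$, with $\sigma_0$ the Dirac mass.
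Under $\sigma_r(dy)$, the quantity $|x-y|^2$ is uniformly distributed between
$(|x|-r)^2$ and $(|x|+r)^2$. This gives the identities
\begin{equation}\label{eq:sph}
\sigma_r*\mathcal P_a(x)=\frac{\pi^{-2}a}{(a^2+(|x|-r)^2)(a^2+(|x|+r)^2)},\qquad
\sigma_s*\sigma_{s'}=\int_{|s-s'|}^{s+s'}\sigma_r\,\frac{r\,dr}{2ss'} .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:conv}]
We use only that $\Theta_{1,2}\le\rho_0^{-4}+\tau^{-1/2}\rho_1^{-4}$. After the
dilation $x\mapsto\cc x$, the functions $\rho_0,\rho_1$ are comparable to the same
functions with $\cc=1$. So we may assume $\cc=1$.

\emph{Step 1: reduction to a measure.}
We have $\rho_0^{-4}\approx\tau^{-1/2}\mathcal P_{\sqrt\tau}$. Since
$\tau+(|x|+t)^2\lesssim\tau\rho_1^2$, \eqref{eq:sph} also gives
$\tau^{-1/2}\rho_1^{-4}\lesssim\sigma_t*\mathcal P_{\sqrt\tau}$. As
$\Psi^2\lesssim\tau^{-1}\rho_0^{-4}+\tau^{-2}\rho_1^{-4}$, we conclude that
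\[
\Theta_{1,2}\lesssim(\tau^{-1/2}\sigma_0+\sigma_t)*\mathcal P_{\sqrt\tau},\qquad
\Psi^2\lesssim\tau^{-3/2}(\sigma_0+\sigma_t)*\mathcal P_{\sqrt\tau}.
\]
The $L^1_x$ bound follows. For $0\le s\le t$, the number
$a=\sqrt{1+t-s}+\sqrt{1+s}$ lies in $[\sqrt\tau,2\sqrt\tau]$, so
$\mathcal P_a\le2\mathcal P_{\sqrt\tau}$. Hence
$\Theta_{1,2}*_{x,t}\Psi^2\lesssim\mathfrak m_t*\mathcal P_{\sqrt\tau}$, where
\[
\mathfrak m_t=\int_0^t(1+s)^{-3/2}
\bigl((1+t-s)^{-1/2}\sigma_0+\sigma_{t-s}\bigr)*(\sigma_0+\sigma_s)\,ds .
\]

\emph{Step 2: a bound for the measure.}
Let $\phi(r)=r^{-1/2}(1+r)^{-1}$, which is integrable on $(0,\infty)$ and at
least $(1+r)^{-3/2}$. We claim that
\begin{equation}\label{eq:m}
\mathfrak m_t\lesssim\tau^{-1/2}\sigma_0
+\int_0^t\bigl(\tau^{-1/2}\phi(r)+\phi(t-r)\bigr)\sigma_r\,dr .
\end{equation}
For the term $\sigma_{t-s}*\sigma_0$ this is immediate. For
$\sigma_0*(\sigma_0+\sigma_s)$ it follows from
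\[
(1+s)^{-3/2}(1+t-s)^{-1/2}\lesssim\tau^{-1/2}\bigl(\phi(s)+\phi(t-s)\bigr),
\]
which one checks separately for $s\le t/2$ and $s\ge t/2$. By \eqref{eq:sph}, the
term $\sigma_{t-s}*\sigma_s$ gives $\sigma_r$, for $0<r<t$, the density
\[
\int_{(t-r)/2}^{(t+r)/2}\frac{r(1+s)^{-3/2}}{2s(t-s)}\,ds
\le2\int_{(t-r)/2}^{\infty}\frac{ds}{s(1+s)^{3/2}}\lesssim\phi(t-r).
\]
Here the part $s>t/2$ of the integral is at most the part $s<t/2$, on which
$r\le2(t-s)$. This proves \eqref{eq:m}.

\emph{Step 3: integration in the radius.}
For every real $z$,
\begin{equation}\label{eq:1d}
\int_0^t\frac{\phi(r)\,dr}{\tau+(z-r)^2}\lesssim\frac1{\tau+z^2}.
\end{equation}
Indeed, $\phi\in L^1$ takes care of the case $z^2\le\tau$ and of the set
$|z-r|\ge|z|/2$. Otherwise $|z|/2<r\le t$, so
$\phi(r)\lesssim|z|^{-3/2}\lesssim\sqrt\tau\,z^{-2}$, and we use
$\int_\R(\tau+r^2)^{-1}dr=\pi/\sqrt\tau$.

By \eqref{eq:sph},
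$\sigma_r*\mathcal P_{\sqrt\tau}\le\sqrt\tau\,\rho_0^{-2}(\tau+(|x|-r)^2)^{-1}$.
We insert this into \eqref{eq:m} and apply \eqref{eq:1d} with $z=|x|$ and with
$z=t-|x|$. The result is
\[
\Theta_{1,2}*_{x,t}\Psi^2\lesssim\rho_0^{-4}+\sqrt\tau\,\rho_0^{-2}\rho_1^{-2}.
\]
The first term is at most $\tau^{-1/2}\rho_0^{-3}\le\min\{\Psi,N\}$. If
$|x|\le t/2$, then $\rho_0\lesssim\tau\lesssim\rho_1$, and the second term is
also $O(\tau^{-1/2}\rho_0^{-3})$. If $|x|\ge t/2$, then $\tau\lesssim\rho_0$, and
the second term is $O(\rho_0^{-3/2}\rho_1^{-2})$. This is $O(N)$, and it is
$O(\Psi)$ by the inequality of arithmetic and geometric means.
\end{proof}

\end{document}
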